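\documentclass[12pt]{amsart}
\usepackage{mathrsfs,amsmath,amssymb,amsfonts,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\term}[1]{{\textit{\textbf{#1}}}}
\newcommand{\add}{\operatorname{add}(\mathcal N)}
\DeclareMathOperator{\Range}{Range}

\title[Doob's theorem in vector lattices]{Doob's Convergence Theorem in Vector Lattices and Weak $\sigma$-Distributivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A sequence in a vector lattice is unbounded order Cauchy (uo-Cauchy) iff it converges in order in the universal completion. Gao and Xanthos proved Doob's submartingale convergence theorem in this form on order complete lattices, for filtrations that fix a weak unit and a strictly positive order continuous functional. We prove it with no completeness, no unit and no functional. It is enough that no non-zero positive vector be annihilated by all the projections, and that either the projections be $\sigma$-order continuous or the lattice be weakly $\sigma$-distributive. Given a strictly positive functional, the theorem holds for all filtrations fixing it iff the lattice is weakly $\sigma$-distributive. We then show that, for a separable Banach lattice $F$, all norm bounded submartingales in $L_1(\Omega;F)$ are almost surely uo-Cauchy iff $F$ is weakly $\sigma$-distributive, iff the order continuous part of $F$ is order dense. The first equivalence holds whenever the density of $F$ is less than the additivity of Lebesgue measure, and this bound is optimal.
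\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a vector lattice. A net $(x_\alpha)$ in $X$ \term{converges in order} to $x$ when there is a net $y_\beta\downarrow0$ each member of which dominates a tail of $(\abs{x_\alpha-x})$. It is \term{uo-convergent} to $x$ when $\abs{x_\alpha-x}\wedge y$ converges in order to $0$ for every $y\in X_+$, and \term{uo-Cauchy} when the double net of its differences is uo-convergent to $0$. In a function space, a sequence is uo-Cauchy exactly when it has a finite limit almost everywhere. This is therefore the natural conclusion of Doob's theorem for abstract martingales, where conditional expectations are replaced by positive projections $E_n$ on $X$.

The convergence problem for such martingales goes back to DeMarr \cite{dem}, who treated order bounded submartingales; see \cite{tro} for norm convergence. Two results are closest to ours. Kuo, Labuschagne and Watson \cite{klw} proved Doob's theorem for strictly positive order continuous projections that fix a weak unit of an order complete lattice, assuming that $(E_1\abs{z_n})$ is order bounded. Their setting is also that of later work such as \cite{ar}. Gao and Xanthos \cite[Theorem~5.6]{gx} proved that a submartingale $(z_n)$ in an order complete lattice is uo-Cauchy if the filtration fixes a weak unit and a strictly positive order continuous functional $\varphi$ with $\sup_n\varphi(z_n^+)<\infty$. They deduced that norm bounded submartingales in $L_1(\Omega;F)$ are almost surely uo-Cauchy when $F$ is an order continuous Banach lattice with a weak unit \cite[Corollary~5.7]{gx}. Their theorem was applied to dual spaces in \cite{gao}, and the passage from uo-Cauchy to uo-convergent sequences was settled by Taylor \cite{tay}. A lattice form of Banach's principle, with an application to the classical theorem, appears in \cite{dob}.

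Our first aim is to find out which of these assumptions are needed. In Section~3, we prove an upcrossing inequality that is valid for every filtration on every vector lattice (Theorem~\ref{dom}). In Section~4, we deduce Doob's theorem without order completeness, a weak unit, a functional, or strict positivity of any single $E_n$ (Theorem~\ref{main}). If $X$ is weakly $\sigma$-distributive, as all Banach function spaces are, then no continuity of the $E_n$'s is needed either. For filtrations fixing a strictly positive functional, this condition on $X$ is also necessary (Theorem~\ref{exact}). The one remaining assumption is that the submartingale be disjoint from the positive vectors annihilated by all the $E_n$'s. It cannot be dropped, even for filtrations on $L_2$ with norms arbitrarily close to $1$ (Example~\ref{lp}).

In Section~5, we ask for which Banach lattices $F$ the conclusion of \cite[Corollary~5.7]{gx} holds. For separable $F$, the answer is that $F$ must have an order dense ideal with order continuous norm or, equivalently, be weakly $\sigma$-distributive. The second answer remains correct for all densities below $\add$, the additivity of Lebesgue measure (Theorem~\ref{small}), and fails at density $\add$ (Corollary~\ref{optimal}). We also answer the question for order complete lattices with a separating order continuous dual (Theorem~\ref{large}). In particular, for $F=\ell_\infty(\omega_1)$ it is undecidable in ZFC.

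\section{Preliminaries}

\subsection{Filtrations and submartingales}
All vector lattices are Archimedean. For unexplained terminology, see \cite{ab03,ab06,mn}. A positive operator $T$ is \term{strictly positive} if $Tx>0$ for all $x>0$, and \term{$\sigma$-order continuous} if $x_n\downarrow0$ implies $Tx_n\downarrow0$.

By a \term{filtration} on $X$ we mean positive projections $(E_n)_{n\ge1}$ satisfying $E_nE_m=E_{\min(n,m)}$. A \term{submartingale} is a sequence $z_n\in\Range(E_n)$ with $E_nz_m\ge z_n$ for $m\ge n$; it is a \term{martingale} if equality holds. We put
$$N_k=\{x\in X:E_k\abs{x}=0\},\qquad N=\bigcap_kN_k,$$
and call $N$ the \term{null ideal} of the filtration. The ideals $N_k$ decrease with $k$, so $N=\{0\}$ as soon as one $E_k$ is strictly positive.

\subsection{The universal completion}
We regard $X$ as an order dense sublattice of its universal completion $X^u=C_\infty(K)$, where $K$ is an extremally disconnected compact Hausdorff space; see \cite[Chapter~7]{ab03}. Suprema in $X$ remain suprema in $X^u$. A subset of $X$ is \term{dominable} if it is order bounded in $X^u$. A statement holds for \term{generic} $t\in K$ if it holds outside a meagre set. The next lemma combines \cite[Corollary~3.12]{gtx} with \cite[Theorem~3.7 and Remark~4.1]{bt}.

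\begin{lemma}\label{generic}
A sequence $(x_n)$ is uo-Cauchy in $X$ iff it is order convergent in $X^u$, iff $(x_n(t))$ has a finite limit for generic $t\in K$.
\end{lemma}

In particular, an increasing sequence $(a_n)$ in $X_+$ is uo-Cauchy iff it is dominable, iff $\sup_na_n(t)<\infty$ for generic $t$.

A function $p\colon\mathbb R^n\to\mathbb R$ is \term{lattice-linear} if it is built from the coordinates by finitely many linear and lattice operations. It can be applied to vectors of $X$, and $p(x_1,\dots,x_n)(t)=p(x_1(t),\dots,x_n(t))$ for generic $t$. Hence identities and inequalities between such functions carry over from $\mathbb R$ to $X$.

\subsection{Weak $\sigma$-distributivity}
We say that $X$ is \term{weakly $\sigma$-distributive} if, whenever $x>0$ and $0\le x_{j,n}\uparrow_nx$ for every $j\in\mathbb N$, there are $w>0$ and indices $n_j$ such that $w\le x_{j,n_j}$ for all $j$. This is a form of the condition that governs the extension of lattice valued measures and integrals \cite{wri,fre}. The following fact is standard.

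\begin{lemma}\label{wsd}
Each of the following implies that $X$ is weakly $\sigma$-distributive:
\begin{enumerate}
\item for every $x>0$ there is a positive $\sigma$-order continuous functional $\varphi$ with $\varphi(x)>0$;
\item $X$ has a weakly $\sigma$-distributive order dense ideal.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $0\le x_{j,n}\uparrow_nx>0$. In case (1), choose $n_j$ with $\varphi(x-x_{j,n_j})\le2^{-j-1}\varphi(x)$. The vectors $y_m=\bigwedge_{j\le m}x_{j,n_j}$ decrease and satisfy $\varphi(y_m)\ge\varphi(x)/2$, so they have a lower bound $w>0$. In case (2), take $0<y\le x$ in the ideal and use $x_{j,n}\wedge y\uparrow_ny$.
\end{proof}

Condition (1) covers order continuous Banach lattices, dual Banach lattices, and Banach function spaces over $\sigma$-finite measures \cite[Proposition~5.19]{gtx}.

\begin{lemma}\label{blow}
Let $(a_n)$ be an increasing sequence in $X_+$ that is not dominable.
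\begin{enumerate}
\item\label{blow1} There is $x>0$ such that $x\wedge\frac1ja_n\uparrow_nx$ for every $j\in\mathbb N$.
\item\label{blow2} If $X$ is weakly $\sigma$-distributive, there is $w>0$ such that every multiple $jw$ is dominated by some $a_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $G_\delta$ set $\{t:\sup_na_n(t)=\infty\}$ is not meagre, so it is comeagre in a non-empty open set $U$. By order density, some $0<x\in X$ vanishes outside $U$. Then $x\wedge\frac1ja_n$ increases to $x$ at generic points, which gives (1). For (2), apply the definition to $x_{j,n}=x\wedge\frac1ja_n$.
\end{proof}

\section{A Lattice Upcrossing Inequality}

The range of a positive projection need not be a sublattice. The next lemma shows that this does no harm once the projection has been applied.

\begin{lemma}\label{jensen}
Let $(z_n)$ be a submartingale relative to a filtration $(E_n)$, and let $m$ belong to the sublattice generated by $z_1,\dots,z_n$. Then
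$$E_n(z_{n+1}\vee m)\ge E_n(z_n\vee m).$$
\end{lemma}

\begin{proof}
We first check that $\Range(E_n)+N_n$ is a sublattice. Let $r\in\Range(E_n)$ and $y\in N_n$. Then $\abs{r+y}-\abs r\in N_n$, because $N_n$ is an ideal. The vector $E_n\abs r-\abs r$ is positive and is annihilated by $E_n$, so it lies in $N_n$ too. Thus $\abs{r+y}\in E_n\abs r+N_n$.

This sublattice contains $z_1,\dots,z_n$, and hence $m$. Since $E_n$ vanishes on $N_n$, we get $m-E_nm\in N_n$, and therefore $z_n\vee m-z_n\vee E_nm\in N_n$. By positivity, $E_n(z_{n+1}\vee m)\ge z_n\vee E_nm$. Applying $E_n$ once more, we obtain
\[E_n(z_{n+1}\vee m)\ge E_n(z_n\vee E_nm)=E_n(z_n\vee m).\qedhere\]
\end{proof}

As in Doob's proof, we count crossings of intervals, and as in its game-theoretic version \cite{sv}, we combine countably many counters in a weighted sum. Stopping times are not available, since $X$ may have no band projections. In their place we use a marker that is pushed away from the current value of the sequence.

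\begin{theorem}\label{dom}
There are lattice-linear functions $p_n\colon\mathbb R^n\to\mathbb R_+$ with the following properties.
\begin{enumerate}
\item\label{dom1} For every real sequence $(\xi_n)$, the sequence $p_n(\xi_1,\dots,\xi_n)$ is increasing. If it is bounded, then $(\xi_n)$ has a finite limit.
\item\label{dom2} For every filtration $(E_n)$ on a vector lattice, every submartingale $(z_n)$ relative to it, and all $k\le n$,
$$E_k\,p_n(z_1,\dots,z_n)\le E_kz_n^++2E_k\big(\abs{z_1}+\dots+\abs{z_k}\big).$$
\end{enumerate}
\end{theorem}

\begin{proof}
Consider the quadruples $\theta=(j,\alpha,\beta,\varepsilon)$, where $j\in\mathbb N$, $0<\alpha<\beta$ are rational, and $\varepsilon=\pm1$. Given $\theta$ and a real sequence $(\xi_n)$, put $u=\abs{\xi_j}$ and
$$m_j=\beta u,\qquad m_n=\alpha u\vee\big((2m_{n-1}-\varepsilon\xi_n)\wedge\beta u\big)\quad(n>j).$$
Let $v_n=v_n^\theta=\sum_{l=j+1}^n(m_{l-1}-m_l)^+$, with $v_n=0$ for $n\le j$. Both $m_n$ and $v_n$ are lattice-linear functions of $\xi_1,\dots,\xi_n$, and $\alpha u\le m_n\le\beta u$. For $n>j$, it follows that
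\begin{equation}\label{ends}
\begin{aligned}
\varepsilon\xi_n\ge(2\beta-\alpha)u&\ \Longrightarrow\ m_n=\alpha u,\\
\varepsilon\xi_n\le(2\alpha-\beta)u&\ \Longrightarrow\ m_n=\beta u.
\end{aligned}
\end{equation}
If $\varepsilon\xi_n\le m_{n-1}$, then $m_n\ge m_{n-1}$. If $\varepsilon\xi_n\ge m_{n-1}$, then $0\le m_{n-1}-m_n\le\varepsilon\xi_n-m_{n-1}$. In both cases,
\begin{equation}\label{step}
v_n-v_{n-1}=(\varepsilon\xi_n-m_n)^+-(\varepsilon\xi_n-m_{n-1})^+\le\abs{\xi_n}.
\end{equation}

List the quadruples as $\theta_1,\theta_2,\dots$. Put $w_i=2^{-i-1}+2^{-j-r-2}$ if $\theta_i=(j,4^r,2\cdot4^r,\varepsilon)$ for some integer $r\ge1$, and $w_i=2^{-i-1}$ otherwise. Then $\sum_iw_i=1$. Define
$$p_n=\sum_{i=1}^nw_iv_n^{\theta_i}.$$

\eqref{dom1} Monotonicity is clear. Suppose that $(\xi_n)$ has no finite limit, and fix $j$ with $u=\abs{\xi_j}>0$.

Assume first that $(\xi_n)$ is unbounded, and choose $\varepsilon$ with $\sup_n\varepsilon\xi_n=\infty$. For $\theta=(j,4^r,2\cdot4^r,\varepsilon)$, the marker starts at $2\cdot4^ru$ and, by \eqref{ends}, reaches $4^ru$. Hence $\sup_np_n\ge2^{-j-r-2}4^ru$ for every $r$, so that $\sup_np_n=\infty$.

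Now assume that $(\xi_n)$ is bounded. For a suitable sign $\varepsilon$, we have $\limsup\varepsilon\xi_n>\max(\liminf\varepsilon\xi_n,0)$. Choose rationals $0<\alpha<\beta$ with
$$\liminf\varepsilon\xi_n<(2\alpha-\beta)u<(2\beta-\alpha)u<\limsup\varepsilon\xi_n.$$
By \eqref{ends}, the corresponding marker visits each of $\alpha u$ and $\beta u$ infinitely often. Thus $v_n\to\infty$, and again $\sup_np_n=\infty$.

\eqref{dom2} Since $\sum_iw_i=1$, it is enough to prove the inequality with a single $v_n=v_n^\theta$ in place of $p_n$. From now on, $m_n$ and $v_n$ are evaluated at $z_1,\dots,z_n$. Let $q=\max(j,k)$. We may assume $n\ge q$, since otherwise $v_n=0$. Put
$$h(z,m)=\begin{cases}(z-m)^+=z\vee m-m&\text{if }\varepsilon=1,\\ z+(-z-m)^+=z\vee(-m)&\text{if }\varepsilon=-1,\end{cases}$$
and $y_l=h(z_l,m_l)$ for $l\ge j$. Let $l>q$. By \eqref{step}, we have $v_l-v_{l-1}=y_l-h(z_l,m_{l-1})$. By Lemma~\ref{jensen}, we have $E_{l-1}h(z_l,m_{l-1})\ge E_{l-1}y_{l-1}$. Since $E_k=E_kE_{l-1}$, summation over $l$ gives
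$$E_k(v_n-v_q)\le E_ky_n-E_ky_q.$$
Here $y_n\le z_n^+$, because $m_n\ge0$. If $\varepsilon=1$, then $y_q\ge0$. If $\varepsilon=-1$, then $E_ky_q\ge E_kz_q\ge z_k$. In both cases, $-E_ky_q\le E_k\abs{z_k}$. Finally, $v_q=0$ if $q=j$, while $v_q\le\abs{z_1}+\dots+\abs{z_k}$ by \eqref{step} if $q=k$. These three bounds give the desired inequality.
\end{proof}

Together with Lemma~\ref{generic}, part \eqref{dom1} yields the following test.

\begin{corollary}\label{test}
Let $(z_n)$ be any sequence in a vector lattice. If the increasing sequence $a_n=p_n(z_1,\dots,z_n)$ is dominable, then $(z_n)$ is uo-Cauchy.
\end{corollary}

\section{Convergence of Abstract Submartingales}

\subsection{General filtrations}
We call a submartingale $(z_n)$ \term{conditionally bounded} if $(E_kz_n^+)_n$ is dominable for every $k$. This plays the role of $L_1$-boundedness. Order bounded submartingales are clearly conditionally bounded.

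\begin{theorem}\label{main}
Let $(E_n)$ be a filtration on a vector lattice $X$, with null ideal $N$. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $X$ is weakly $\sigma$-distributive;
\item[(b)] each $E_n$ is $\sigma$-order continuous.
\end{enumerate}
Then every conditionally bounded submartingale contained in $N^{\rm d}$ is uo-Cauchy. If $E_1$ is strictly positive, then every submartingale $(z_n)$ for which $(E_1z_n^+)$ is dominable is uo-Cauchy.
\end{theorem}

\begin{proof}
Let $(z_n)\subset N^{\rm d}$ be a conditionally bounded submartingale, and put $a_n=p_n(z_1,\dots,z_n)$. Then $a_n\in N^{\rm d}$. By Theorem~\ref{dom}, for each $k$ there is $g_k\in X^u$ with $E_ka_n\le g_k$ for all $n$. By Corollary~\ref{test}, we only need to show that $(a_n)$ is dominable. Suppose it is not.

In case (a), take $w>0$ from Lemma~\ref{blow}\eqref{blow2}. Then $w\in N^{\rm d}$ and $jE_kw\le g_k$ for all $j$ and $k$. Hence $E_kw=0$ for all $k$, and $w\in N\cap N^{\rm d}=\{0\}$, which is absurd.

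In case (b), take $x>0$ from Lemma~\ref{blow}\eqref{blow1}. Since $N^{\rm d}$ is a band, it contains $x$. Moreover,
$$E_kx=\sup_nE_k\big(x\wedge\tfrac1ja_n\big)\le\tfrac1jg_k\quad\text{for all }j\text{ and }k.$$
Thus $x\in N\cap N^{\rm d}$, which is again absurd.

If $E_1$ is strictly positive, then $k=1$ alone gives the contradiction.
\end{proof}

Case (b) applies to all filtrations of the kind used in \cite{klw,ar}. The next corollary extends \cite[Proposition~5.10(1)]{gx}. A lattice norm is \term{strictly monotone} if $0\le x<y$ implies $\norm x<\norm y$.

\begin{corollary}\label{banach}
Let $(E_n)$ be a filtration on a weakly $\sigma$-distributive Banach lattice $X$. Suppose either that $N=\{0\}$, or that the norm is strictly monotone and each $E_n$ is contractive. Then every norm bounded submartingale is uo-Cauchy. It is uo-convergent if every norm bounded increasing sequence in $X$ has a supremum, for instance if $X$ is a KB-space or a dual Banach lattice.
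\end{corollary}

\begin{proof}
Let $(z_n)$ be a norm bounded submartingale. The sequence $(E_kz_n^+)_{n\ge k}$ is increasing by Lemma~\ref{jensen}, and norm bounded because $E_k$ is continuous. By Lemma~\ref{blow}\eqref{blow2}, it is dominable.

We check that $z_n\in N^{\rm d}$ under the second assumption. Put $s=E_n\abs{z_n}\ge\abs{z_n}$. For $y\in N_+$, we have $s=E_n(s-s\wedge y)$, so $\norm s\le\norm{s-s\wedge y}$. Strict monotonicity gives $s\wedge y=0$, as required.

Theorem~\ref{main} now applies. The last assertion follows from \cite[Theorem~2.5]{tay}, by which norm bounded uo-Cauchy sequences in such a space are uo-convergent.
\end{proof}

When neither (a) nor (b) holds, there is still an exact criterion, provided that the ranges are sublattices. By the proof of Lemma~\ref{jensen}, this is the case whenever $E_1$ is strictly positive.

\begin{proposition}\label{monotone}
Let $(E_n)$ be a filtration whose ranges are sublattices. Then all conditionally bounded submartingales are uo-Cauchy iff the positive increasing ones among them are.
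\end{proposition}

\begin{proof}
If $(z_n)$ is a conditionally bounded submartingale, then $a_n=p_n(z_1,\dots,z_n)$ lies in $\Range(E_n)$. By Theorem~\ref{dom}, $(a_n)$ is a positive, increasing, conditionally bounded submartingale. Apply Corollary~\ref{test}.
\end{proof}

\subsection{Filtrations with an invariant functional}
We now determine exactly when the theorem of Gao and Xanthos survives the removal of order completeness, of the weak unit, and of order continuity of the functional.

\begin{theorem}\label{exact}
Let $\varphi$ be a strictly positive functional on a vector lattice $X$. The following are equivalent:
\begin{enumerate}
\item\label{ex1} $X$ is weakly $\sigma$-distributive;
\item\label{ex2} for every filtration with $\varphi\circ E_1=\varphi$, every submartingale $(z_n)$ with $\sup_n\varphi(z_n^+)<\infty$ is uo-Cauchy.
\end{enumerate}
\end{theorem}

\begin{proof}
\eqref{ex1}$\Rightarrow$\eqref{ex2} By Theorem~\ref{dom}, the vectors $a_n=p_n(z_1,\dots,z_n)$ satisfy $\varphi(a_n)\le\varphi(z_n^+)+2\varphi(\abs{z_1})$. If $(a_n)$ were not dominable, Lemma~\ref{blow}\eqref{blow2} would give $w>0$ with $\varphi(w)=0$. Hence Corollary~\ref{test} applies.

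\eqref{ex2}$\Rightarrow$\eqref{ex1} Let $0\le x_{j,n}\uparrow_nx>0$. Passing to a subsequence for each $j$, we may assume that $\varphi(x_{j,n+1}-x_{j,n})\le4^{-j-n}$. Fix $e>0$ with $\varphi(e)=1$, and put $E_1=\varphi(\cdot)e$ and $E_n=I$ for $n\ge2$. This filtration fixes $\varphi$. Put $z_1=0$ and
$$z_m=\sum_{j,n\le m}2^j(x_{j,n+1}-x_{j,n})\qquad(m\ge2).$$
Then $(z_m)$ is an increasing submartingale with $\varphi(z_m)\le1$. By \eqref{ex2}, it has an upper bound $g\in X^u$. It follows that $x-x_{j,1}\le2^{-j}g$ for every $j$.

Choose $J$ with $(x-2^{-J}g)^+>0$, and then $y\in X$ with $0<y\le(x-2^{-J}g)^+$. We have $y\le x_{j,1}$ for all $j\ge J$. Since $y\wedge x_{1,n}\wedge\dots\wedge x_{J,n}\uparrow_ny$, one of these vectors is non-zero, and it can serve as $w$ in the definition of weak $\sigma$-distributivity.
\end{proof}

\begin{remark}
If $\varphi$ is order continuous, then \eqref{ex1} holds by Lemma~\ref{wsd}. Thus Theorem~\ref{exact} contains \cite[Theorem~5.6]{gx}. If $X$ has a weak unit, we may take $e$ to be one. So \eqref{ex1} remains necessary when only filtrations fixing a weak unit are allowed in \eqref{ex2}.
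\end{remark}

\subsection{Two counterexamples}
Let $\Delta=\{0,1\}^{\mathbb N}$ carry its usual product measure $\lambda$. A martingale on $\Delta$ is \term{dyadic} if its $n$-th $\sigma$-field is generated by the first $n$ coordinates. The following lemma is classical; see \cite{ks} for more on the divergence of martingales on comeagre sets.

\begin{lemma}\label{null}
For every null set $A\subset\Delta$, there is a dyadic martingale with values in $[0,1]$ that diverges at every point of $A$.
\end{lemma}

\begin{proof}
Choose open sets $\Delta=G_1\supset G_2\supset\dots\supset A$ such that $\lambda(G_{k+1}\cap I)\le\lambda(I)/4$ for each maximal dyadic cylinder $I$ of $G_k$. Let $f$ be the indicator of $\bigcup_k(G_{2k-1}\setminus G_{2k})$. The mean of $f$ over a maximal cylinder of $G_k$ is at least $3/4$ for odd $k$, and at most $1/4$ for even $k$. Each point of $A$ lies in such a cylinder for every $k$, and these cylinders shrink to the point. Hence the conditional expectations of $f$ diverge on $A$.
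\end{proof}

\begin{example}
Conditions (a) and (b) cannot both be omitted from Theorem~\ref{main}, even for order bounded martingales. The dyadic conditional expectations form a filtration of strictly positive contractions on $C(\Delta)$, fixing the constant $1$ and the integral. Apply Lemma~\ref{null} to a comeagre null set. The resulting martingale is not uo-Cauchy, because a uo-Cauchy sequence in $C(\Delta)$ converges on a comeagre set \cite[Corollary~3.10]{bt}.
\end{example}

By Corollary~\ref{banach}, Doob's theorem holds for every contractive filtration on $L_p$ with $p<\infty$. One might hope that $\sup_n\norm{E_n}<\infty$ would suffice, with no condition on the null ideal. This is false.

\begin{example}\label{lp}
Let $1<p<\infty$ and $\eta>0$. We construct a filtration on $L=L_p(0,1)$ with $\sup_n\norm{E_n}\le1+\eta$, and a vector $x$ such that the martingale $(E_nx)$ is not uo-Cauchy. We use the Hilbert kernel, as in Menshov's example of a divergent orthogonal series.

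Fix $\delta>0$. For $s\in[0,1]$, define positive operators on $L$ by
$$P_sf=\chi_{(0,s]}f,\qquad (C_sf)(t)=\delta\,\chi_{(s,1)}(t)\int_0^s\frac{f(\xi)}{t-\xi}\,\mathrm d\xi.$$
Hilbert's inequality \cite[Theorem~316]{hlp} gives $\norm{C_s}\le\delta\pi/\sin(\pi/p)$. For $r\le s$, we have
$$P_rC_s=0,\qquad C_rP_s=C_r,\qquad C_sP_r=(I-P_s)C_r.$$
Hence the operators $Q_s(f,g)=(P_sf,\,P_sg+C_sf)$ on $L\oplus_pL$ satisfy $Q_rQ_s=Q_sQ_r=Q_r$ for $r\le s$.

Let $Z$ be the $\ell_p$-sum of a sequence of copies of $L\oplus_pL$. Put $M_k=2^{5^k}$, and list lexicographically the pairs $(k,s)$ with $k\ge1$ and $s\in\{1/M_k,2/M_k,\dots,1\}$. If $(k,s)$ is the $n$-th pair, let $R_n$ act as the identity on the first $k-1$ summands of $Z$, as $Q_s$ on the $k$-th, and as $0$ on the others. Then $(R_n)$ is a filtration on $Z$. Define $T\colon Z\to L$ by $T\big((f_k,g_k)_k\big)=\delta\sum_k2^{-k}g_k$, and put
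$$E_n(z,h)=(R_nz,\,TR_nz)\quad\text{on }Z\oplus_pL.$$
This space is lattice isometric to $L$. The $E_n$'s form a filtration, and $\sup_n\norm{E_n}\le1+\eta$ if $\delta$ is small.

Take $x=(z,0)$, where $z=\big((2^{-k}\chi_{(0,1)},0)\big)_k$. If $(k,s)$ is the $n$-th pair, then
$$(TR_nz)(t)=\delta^24^{-k}\log\frac t{t-s}\qquad(s<t<1).$$
Given $t\in(0,1)$ and a large $k$, we can choose $s$ with $0<t-s\le1/M_k$. The value above is then at least $\delta^24^{-k}\log(tM_k)$, which tends to $\infty$ with $k$. Thus the last component of $(E_nx)$ is unbounded almost everywhere.
\end{example}

\section{Banach Lattice Valued Submartingales}

In this section, $F$ is a Banach lattice, and submartingales in the Bochner space $L_1(\Omega;F)$ are taken relative to an increasing sequence of $\sigma$-fields. We say that $F$ has the \term{Doob property} if, for every probability space $\Omega$ and every norm bounded submartingale $(z_n)$ in $L_1(\Omega;F)$, the sequence $(z_n(\omega))$ is uo-Cauchy in $F$ for all $\omega$ outside a null set.

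The cardinal $\add$ is the least number of null subsets of $\Delta$ whose union is not null. We use the following facts; see \cite{bj}. One has $\aleph_1\le\add\le2^{\aleph_0}$, and Martin's axiom implies $\add=2^{\aleph_0}$. For any Borel probability measure on a Polish space, a union of fewer than $\add$ null sets is null. Finally, any family of fewer than $\add$ functions from $\mathbb N$ to $\mathbb N$ is eventually dominated by a single function.

\subsection{A sufficient condition}

\begin{proposition}\label{suff}
Let $F$ be weakly $\sigma$-distributive. Suppose that for each $u\in F_+$ there is a set $\Phi\subset F^*_+$ of cardinality less than $\add$ such that no $0<x\le u$ is annihilated by all of $\Phi$. Then every submartingale $(z_n)$ in $L_1(\Omega;F)$ with $\sup_n\norm{\int z_n^+}<\infty$ is almost surely uo-Cauchy. In particular, $F$ has the Doob property.
\end{proposition}

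\begin{proof}
We may assume that all the $z_n$'s take values in a separable closed sublattice $G$. Choose $u\in G_+$ such that the band generated by $u$ contains $G$, and let $\Phi$ correspond to $u$. Put $a_n(\omega)=p_n(z_1(\omega),\dots,z_n(\omega))$. Applying Theorem~\ref{dom} in $L_1(\Omega;F)$ and integrating, we get
$$\int a_n\le\int z_n^++2\int\abs{z_1}.$$
By the monotone convergence theorem, for each $\varphi\in\Phi$ the Borel set
$$\big\{(y_n)\in G^{\mathbb N}:\sup\nolimits_n\varphi(y_n)=\infty\big\}$$
is null for the distribution of $(a_n)$ on the Polish space $G^{\mathbb N}$. Hence so is the union of these sets. Thus, for almost every $\omega$, we have $\sup_n\varphi(a_n(\omega))<\infty$ for all $\varphi\in\Phi$ at once.

Fix such an $\omega$. If $(a_n(\omega))$ were not dominable, Lemma~\ref{blow}\eqref{blow2} would give $w>0$ that is dominated by some $a_n(\omega)$ and annihilated by $\Phi$. Then $w\wedge u>0$, contrary to the choice of $\Phi$. Now apply Corollary~\ref{test}.
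\end{proof}

This applies to every order continuous Banach lattice, by \cite[Theorem~4.15]{ab06}, and to every Banach function space over a $\sigma$-finite measure, including $L_\infty$.

\subsection{Lattices of small density}
For an increasing sequence $(x_n)$ in $F_+$ and $v\in F_+$, put
$$\rho(v)=\inf_n\sup_{m>n}\norm{v\wedge x_m-v\wedge x_n}.$$
Then $\rho(v)>0$ iff $(v\wedge x_n)$ is not norm convergent, and $\abs{\rho(v)-\rho(v')}\le2\norm{v-v'}$. The \term{density} of $F$ is the least cardinality of a norm dense subset.

\begin{lemma}\label{osc}
Let $F$ have density less than $\add$, and let $u>0$. Suppose that $\mathscr S$ is a countable family of increasing sequences in $[0,u]$, and that for every $0<v\le u$ there is $(x_n)\in\mathscr S$ such that $(v\wedge x_n)$ is not norm convergent. Then there is a martingale of simple functions with values in $[-3u,3u]$ that is almost surely not uo-Cauchy.
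\end{lemma}

\begin{proof}
We first thin out the sequences. Let $D$ be a dense subset of $[0,u]$ of cardinality less than $\add$. Fix $(x_n)\in\mathscr S$, with its function $\rho$. For $y\in D$ with $\rho(y)>0$ and for each $n$, choose $f_y(n)>n$ such that
$$\norm{y\wedge x_m-y\wedge x_n}>\rho(y)/2\quad\text{for all }m\ge f_y(n).$$
Let $f$ eventually dominate every $f_y$ and satisfy $f(n)>n$ for all $n$. Put $n_1=1$, $n_{i+1}=f(n_i)$ and $d_i=x_{n_{i+1}}-x_{n_i}$. If $v\in[0,u]$ and $\rho(v)>0$, choose $y\in D$ with $\norm{v-y}<\rho(v)/10$. Then $\rho(y)>4\rho(v)/5$, and for all large $i$,
$$\norm{v\wedge d_i}\ge\norm{v\wedge x_{n_{i+1}}-v\wedge x_{n_i}}>\tfrac12\rho(y)-2\norm{v-y}>\tfrac15\rho(v).$$
Do this for each member of $\mathscr S$, and list the resulting sequences as $(d_{k,i})_i$, $k\ge1$, so that each occurs for infinitely many even and infinitely many odd $k$. For every $k$, the partial sums of $\sum_id_{k,i}$ are at most $u$.

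Write $F^u=C_\infty(K)$, and put
$$e_{k,i}=u\wedge kd_{k,i},\qquad U_{k,i}=\{t\in K:kd_{k,i}(t)>u(t)\}.$$
The set $U_{k,i}$ is open, and $e_{k,i}=u$ on it. If $v\ge0$ vanishes on $U_{k,i}$, then $v\wedge d_{k,i}\le u/k$, so $\norm{v\wedge d_{k,i}}\le\norm u/k$. Therefore:
\begin{enumerate}
\item[$(*)$] for every $0<v\le u$, there are infinitely many even $k$ and infinitely many odd $k$ such that, for all large $i$, $v$ does not vanish identically on $U_{k,i}$.
\end{enumerate}

We now construct the martingale. Take independent events $A_{k,i}$ with $P(A_{k,i})=2^{-k}$. List all pairs as $(k_n,i_n)$, and write $A_n=A_{k_n,i_n}$ and $e_n=e_{k_n,i_n}$. Let $\mathscr F_n$ be generated by $A_1,\dots,A_n$. Put $y_0=0$ and
$$y_n=\begin{cases}y_{n-1}\vee\chi_{A_n}e_n&\text{if $k_n$ is even},\\ y_{n-1}\wedge(u-\chi_{A_n}e_n)&\text{if $k_n$ is odd}.\end{cases}$$
Then $y_n$ is $\mathscr F_n$-measurable, $0\le y_n\le u$, and $\abs{y_n-y_{n-1}}\le\chi_{A_n}e_n$. By independence, $c_n=E(y_n-y_{n-1}\,|\,\mathscr F_{n-1})$ satisfies $\abs{c_n}\le2^{-k_n}e_n$. Hence
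\begin{equation}\label{comp}
\sum_{l=1}^n\abs{c_l}\le\sum_{k=1}^\infty2^{-k}ku=2u\quad\text{for all }n.
\end{equation}
Thus $z_n=y_n-\sum_{l\le n}c_l$ is a martingale of simple functions with $\abs{z_n}\le3u$.

By the Borel--Cantelli lemma, almost every $\omega$ lies, for each $k$, in $A_{k,i}$ for infinitely many $i$. Fix such an $\omega$, and let $O=\{t:0<u(t)<\infty\}$. For $r\in\mathbb N$, consider the open set
$$\bigcup\{U_{k,i}:k\ge r,\ k\text{ even},\ \omega\in A_{k,i}\},$$
and its analogue with odd $k$. Each of these sets meets every non-empty open set $V\subset O$. Indeed, by order density there is $v\in F$ with $0<v\le u$ that vanishes outside $V$, and $(*)$ applies to it. Hence a generic $t\in O$ lies in all these sets. For such $t$, the number $y_n(\omega)(t)$ equals $u(t)$ infinitely often and equals $0$ infinitely often, while $\sum_lc_l(\omega)(t)$ converges by \eqref{comp}. So $(z_n(\omega)(t))$ diverges. Since $O$ is open and non-empty, it is not meagre, and Lemma~\ref{generic} shows that $(z_n(\omega))$ is not uo-Cauchy.
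\end{proof}

The \term{order continuous part} $F^a$ of $F$ consists of those $x$ for which every increasing sequence in $[0,\abs x]$ is norm convergent. It is the largest closed ideal of $F$ with order continuous norm; see \cite[Proposition~2.4.10]{mn}.

\begin{theorem}\label{small}
Let $F$ be a Banach lattice of density less than $\add$, for example a separable one. The following are equivalent:
\begin{enumerate}
\item\label{s1} $F$ has the Doob property;
\item\label{s2} every martingale of simple functions with values in an order interval of $F$ is almost surely uo-Cauchy;
\item\label{s3} $F$ is weakly $\sigma$-distributive.
\end{enumerate}
If $F$ is separable, they are also equivalent to:
\begin{enumerate}\setcounter{enumi}{3}
\item\label{s4} $F^a$ is order dense in $F$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication \eqref{s1}$\Rightarrow$\eqref{s2} is trivial, and \eqref{s4}$\Rightarrow$\eqref{s3} follows from Lemma~\ref{wsd}.

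\eqref{s3}$\Rightarrow$\eqref{s1} Take a dense subset of $F_+$ of cardinality less than $\add$, and choose a positive norming functional for each of its members. No $x>0$ is annihilated by all of these functionals, so Proposition~\ref{suff} applies.

\eqref{s2}$\Rightarrow$\eqref{s3} Let $0\le x_{j,n}\uparrow_nu>0$ for every $j$. By \eqref{s2} and Lemma~\ref{osc}, there is $0<v\le u$ such that each sequence $(v\wedge x_{j,n})_n$ converges in norm, necessarily to its supremum $v$. Choose $n_j$ with $\sum_j\norm{v-v\wedge x_{j,n_j}}<\norm v$. Then
$$w=\Big(v-\sum_j(v-v\wedge x_{j,n_j})\Big)^+$$
is non-zero, and $w\le x_{j,n_j}$ for all $j$.

\eqref{s2}$\Rightarrow$\eqref{s4} Let $F$ be separable, and suppose that $F^a$ is not order dense. Take $u>0$ with $[0,u]\cap F^a=\{0\}$. For each $0<v\le u$, there is an increasing sequence in $[0,v]$ that is not norm convergent, and its function $\rho$ is positive on a neighbourhood of $v$. By separability, countably many of these neighbourhoods cover $[0,u]\setminus\{0\}$. The corresponding sequences satisfy the assumption of Lemma~\ref{osc}, contrary to \eqref{s2}.
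\end{proof}

Thus, for separable lattices, the order continuity assumed in \cite[Corollary~5.7]{gx} is needed on an order dense ideal and only there. For instance, if $S$ is a compact metric space, then $C(S)$ has the Doob property iff the isolated points are dense in $S$.

\subsection{Lattices of large density}
Without a restriction on density, weak $\sigma$-distributivity is no longer sufficient.

\begin{theorem}\label{large}
Let $F$ be an order complete Banach lattice whose order continuous functionals separate points. The following are equivalent:
\begin{enumerate}
\item\label{l1} $F$ has the Doob property;
\item\label{l2} every order bounded disjoint family of non-zero positive vectors in $F$ has cardinality less than $\add$.
\end{enumerate}
\end{theorem}

\begin{proof}
\eqref{l2}$\Rightarrow$\eqref{l1} By Lemma~\ref{wsd}, $F$ is weakly $\sigma$-distributive. Given $u>0$, take a maximal disjoint family of vectors $0<u_\gamma\le u$, each of which admits $\varphi_\gamma\in F_+^*$ with no zero in $[0,u_\gamma]\setminus\{0\}$. Let $0<x\le u$, and choose a positive order continuous functional $\varphi$ with $\varphi(x)>0$. The component of $x$ in the carrier of $\varphi$ is non-zero. If $x$ were disjoint from every $u_\gamma$, this component could be added to the family. Hence $\varphi_\gamma(x)\ge\varphi_\gamma(x\wedge u_\gamma)>0$ for some $\gamma$, and Proposition~\ref{suff} applies.

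\eqref{l1}$\Rightarrow$\eqref{l2} Suppose that $(d_\gamma)_{\gamma\in\Gamma}$ is an order bounded disjoint family of non-zero positive vectors with $\abs\Gamma=\add$. Choose null sets $A_\gamma\subset\Delta$ whose union is not null, and let $(f_n^\gamma)_n$ be the martingale given by Lemma~\ref{null} for $A_\gamma$. Put
$$z_n(\omega)=\sup_\gamma f_n^\gamma(\omega)d_\gamma.$$
This function depends only on the first $n$ coordinates of $\omega$, so it is simple. The map $(c_\gamma)\mapsto\sup_\gamma c_\gamma d_\gamma$ is additive and positively homogeneous on $\ell_\infty(\Gamma)_+$, so $(z_n)$ is an order bounded dyadic martingale. For $\omega\in A_\gamma$, the inequality
$$\abs{z_n(\omega)-z_m(\omega)}\ge\abs{f_n^\gamma(\omega)-f_m^\gamma(\omega)}\,d_\gamma$$
shows that $(z_n(\omega))$ is not uo-Cauchy. Hence \eqref{l1} fails.
\end{proof}

\begin{corollary}\label{optimal}
\begin{enumerate}
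\item The space $\ell_\infty(\Gamma)$ has the Doob property iff $\abs\Gamma<\add$. In particular, $\ell_\infty(\omega_1)$ fails it under the continuum hypothesis, and has it under Martin's axiom with $2^{\aleph_0}>\aleph_1$.
\item There is a weakly $\sigma$-distributive Banach lattice of density $\add$ without the Doob property. Thus the bound in Theorem~\ref{small} is optimal.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is a special case of Theorem~\ref{large}. For (2), let $\abs\Gamma=\add$, and let $(z_n)$ be the martingale built above from the unit vectors of $\ell_\infty(\Gamma)$. Let $F$ be the closed sublattice generated by $c_0(\Gamma)$ and the countably many values of the $z_n$'s. Its density is $\add$. Since $F$ contains the unit vectors, the coordinate functionals are order continuous on $F$, so $F$ is weakly $\sigma$-distributive by Lemma~\ref{wsd}. The martingale $(z_n)$ shows that $F$ fails the Doob property.
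\end{proof}

\begin{remark}
We have no structural description of the Doob property outside the two classes covered by Theorems~\ref{small} and~\ref{large}. In particular, we do not know whether it implies weak $\sigma$-distributivity in every density.
\end{remark}

\end{document}
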